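\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\rank}{\mathbf{Rank}}
\DeclareMathOperator{\spn}{\mathbf{Span}}

\title{Limitations of Pairwise Independent Priors:\\ A Short Proof via Random Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by a desire to understand why pairwise independence is too weak for
stochastic selection on matroids, we revisit the two impossibility theorems of
Dughmi, Kalayci, and Patel. For matroids of rank $d$, these rule out an
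$\omega(1/\log d)$-competitive prophet inequality against the oblivious
adversary, and an $\omega(1/d)$-balanced offline contention resolution scheme.
We give short, self-contained proofs of both.

Our hard instance for contention resolution is a sample from the kernel of a
random matrix. Our hard instance for prophet inequalities puts weight on the
zeros of a random function which, at a geometrically distributed time, is
replaced by a random linear function. Both instances are exactly pairwise
independent without any correction, and neither needs parallel elements. The
argument also identifies the optimal competitive ratio as $(1+o(1))/\ln d$.
\end{abstract}

\section{Introduction}

Prophet inequalities and contention resolution are two basic models of
selecting a feasible set under uncertainty. When the constraint is a matroid
and the inputs are mutually independent, both admit constant-factor guarantees
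\cite{KW,CVZ}. Under arbitrary correlation, on the other hand, there is no
constant-factor prophet inequality even for choosing a single item \cite{HK}.

Pairwise independence lies between these extremes. Caragiannis, Gravin, Lu, and
Wang \cite{CGLW} showed that it suffices for a constant-factor single-choice
prophet inequality, and Abdallah and Wajc \cite{AW} recently narrowed down the
constant. Gupta, Hu, Kehne, and Levin \cite{GHKL} and Dughmi, Kalayci, and Patel
\cite{DKP} obtained constant factors for many natural classes of matroids. The
main results of \cite{DKP}, however, are negative: on general matroids of rank
$d$, the competitive ratio drops to $\Theta(1/\log d)$ and the balance ratio to
$\Theta(1/d)$.

The prophet inequality bound is by far the harder of the two, and the proof in
\cite{DKP} is the only one we know of. It builds a random chain of subspaces,
together with independent sets inside them, subject to four simultaneous
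requirements. It embeds this configuration by a random linear map, passes to
labeled copies of the vectors, and mixes in a second distribution to cancel the
remaining correlation. The gambler is then bounded by a recurrence along the
chain, conditioned on a high-probability event. The authors ask whether their
chain construction can be simplified, which suggests a broader question.

\begin{question}
Is there a direct reason why pairwise independent priors cost the gambler a
logarithmic factor?
\end{question}

We give such a reason, and use it to prove the following.

\begin{itemize}
\item The full binary matroid $\FF_2^d$ admits no $\omega(1/\log d)$-competitive
pairwise independent prophet inequality, even against the oblivious adversary
(Theorem~\ref{thm:prophet}). This implies \cite[Theorem~6.2]{DKP}.
\item When $q^{c-1}\ge d$, the full linear matroid $\FF_q^d$ admits no
$\frac{c+1}{d}$-balanced pairwise independent contention resolution scheme, even
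offline (Theorem~\ref{thm:crs}). This implies \cite[Theorem~5.1]{DKP}.
\end{itemize}
Our proofs dispense with the random chain, the labeled copies, the correcting
distribution, and the recurrence, and they invoke no result from the papers
cited. We also include the matching algorithms. For prophet inequalities, the
two bounds now agree in the leading constant (Theorem~\ref{thm:sharp}).

Several ingredients are borrowed. That a random linear map turns linear
independence into stochastic independence underlies universal hashing
\cite{CW}, and is also the starting point of \cite{DKP}. They work with the
image of the map, whereas we work with its zeros, as Valiant and Vazirani
\cite{VV} do. From \cite{DKP} we keep the choice of full linear matroids, the
idea of a large pairwise independent set with small rank, and the arrival of
levels in order of geometrically increasing weight. The geometric horizon is the
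classical hard instance for arbitrarily correlated values; see Hill and Kertz
\cite{HK}. Finally, it is standard that mixing pairwise independent
distributions with equal marginals preserves pairwise independence, and
\cite{AW} use such mixtures to study gamblers who know only the marginals. Our
contribution is the observation that the classical instance can be hidden in the
\emph{ranks} of the levels, where pairwise statistics do not detect it.

\subsection*{How to Read this Paper}
Section~\ref{sec:prelims} fixes definitions and Section~\ref{sec:overview}
explains the idea. Section~\ref{sec:tool} proves the one lemma shared by our two
constructions. Sections~\ref{sec:crs} and~\ref{sec:prophet} can then be read in
either order. The complete proof of the impossibility theorem for prophet
inequalities consists of Lemma~\ref{lem:kernel} and
Sections~\ref{sec:construction} and~\ref{sec:ratio}.
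Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelims}

\subsection{Basic Notation and Matroid Theory}
We write $[n]=\{1,\dots,n\}$, $w(S)=\sum_{e\in S}w(e)$, and $\one[\cdot]$ for an
indicator. For a matroid $\M=(E,\I)$, the \emph{matroid polytope} is the convex
hull of the indicator vectors of the sets in $\I$. For a prime $q$, we also use
$\FF_q^d$ to denote the rank-$d$ matroid whose independent sets are the linearly
independent subsets of $\FF_q^d$. For $\ell\in[d]$, its $\ell$-th \emph{level} is
\[
E_\ell=\{v\in\FF_q^d:\ v(1)=\dots=v(\ell-1)=0,\ v(\ell)=1\}.
\]
This is an affine subspace with $q^{d-\ell}$ points, whose linear span has
dimension $d-\ell+1$. The levels are disjoint. Any two distinct vectors in their
union are linearly independent, since both have leading entry $1$.

\subsection{Contention Resolution}
Let $A\subseteq E$ be a random set of \emph{active} elements, with a known
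distribution whose marginals $\Pr[e\in A]$ form a point of the matroid polytope.
An offline \emph{contention resolution scheme} (CRS) sees $A$ and selects an
independent set $I\subseteq A$. It is \emph{$\alpha$-balanced} if
$\Pr[e\in I]\ge\alpha\Pr[e\in A]$ for all $e$. A matroid admits an
$\alpha$-balanced \emph{pairwise independent} CRS if this can be achieved
whenever the events $\{e\in A\}$ are pairwise independent. An \emph{online} CRS
learns the status of the elements one at a time and decides on each immediately.

\subsection{Prophet Inequalities}
Nonnegative weights $w(e)$ with finite means are drawn from a known joint
distribution and revealed one at a time. A \emph{gambler}, who may be
randomized, irrevocably accepts or rejects each element on arrival, keeping the
accepted set $S$ independent. The gambler's reward is $w(S)$, and the
\emph{prophet's} is $\max_{I\in\I}w(I)$. The gambler is
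\emph{$\alpha$-competitive} if its expected reward is at least $\alpha$ times the
prophet's. The \emph{oblivious adversary} announces a fixed arrival order in
advance. The \emph{almighty adversary} picks the order after seeing the input
and the algorithm's coins.

For both problems, a hard instance on a restriction of $\M$ is also a hard
instance on $\M$: make the remaining elements inactive, or give them weight zero.
Thus our impossibility results persist when one increases the dimension or adds
parallel copies.

\section{Overview of Technical Results}\label{sec:overview}

Consider first a seller with $d$ units of a good, who faces the prices
$2,4,\dots,2^\kappa$ in turn. The market closes after a random round $T$, where
$\Pr[T\ge\ell]=2^{-\ell}$. A unit saved for round $\ell$ earns
$2^\ell\cdot2^{-\ell}=1$ in expectation, so no strategy earns more than $d$. A
prophet sells everything in round $T$ and earns about $\kappa d/2$.

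We would like to play this game on a matroid of rank $d$, offering many elements
of weight $2^\ell$ in round $\ell$. If the market closed by ceasing to offer
elements, their weights would be positively correlated. We close it instead by
offering equally many elements, \emph{all from a subspace of small dimension}.
While the market is open, the elements on offer are the zeros of a uniformly
random function, and they have nearly full rank. After it closes, they are the
zeros of a uniformly random \emph{linear} function, and they have expected rank
$O(\kappa+\log d)$. The two kinds of function have the same distribution on any
two nonzero binary vectors, so pairwise independence is automatic. The closed
rounds are worth only $O(2^\kappa(\kappa+\log d))$ in total, which lets us take
$\kappa=\Theta(\log d)$.

For contention resolution, the zeros of the linear function already give a hard
instance: they are numerous, but few of them can be selected together.

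\section{A Recipe for Pairwise-independent Sets of Low Rank}\label{sec:tool}

Both constructions rest on two elementary facts about random matrices.

\begin{lemma}\label{lem:kernel}
Let $0\le c<d$ be integers, and let $H\in\FF_q^{(d-c)\times d}$ be uniformly
random.
\begin{enumerate}[label=(\arabic*)]
\item The images under $H$ of any fixed linearly independent vectors are
independent and uniform in $\FF_q^{d-c}$.
\item $\Ex[\dim\ker H]<c+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), extend the vectors to a basis. Choosing a linear map uniformly is the
same as choosing the images of this basis independently and uniformly. In
particular, each nonzero vector lies in $\ker H$ with probability $q^{c-d}$. Now
(2) follows from Jensen's inequality:
\[
q^{\Ex[\dim\ker H]}\le\Ex\big[|\ker H|\big]=1+(q^d-1)q^{c-d}<1+q^c\le q^{c+1}.
\qedhere
\]
\end{proof}

\section{Pairwise-independent Contention Resolution on Matroids}\label{sec:crs}

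\begin{theorem}\label{thm:crs}
Let $d>2$, let $q$ be a prime, and let $c$ be a positive integer with
$q^{c-1}\ge d$. Then $\FF_q^d$ admits no $\frac{c+1}{d}$-balanced pairwise
independent offline CRS. In particular, the ratio $\frac3d$ is impossible when
$q\ge d$, and the ratio $\frac{3+\log_2d}{d}$ is impossible when $q=2$.
\end{theorem}
\begin{proof}
No balance ratio exceeds $1$, so we may assume $c<d$. Draw $H$ as in
Lemma~\ref{lem:kernel}, and form $A$ by keeping each vector of $E_1\cap\ker H$
independently with probability $d/q^{c-1}$. By Lemma~\ref{lem:kernel}(1), the
events $\{v\in A\}$ for $v\in E_1$ are pairwise independent, each with
probability $q^{c-d}\cdot d/q^{c-1}=d/|E_1|$. Hence $\Ex[|A|]=d$.

These marginals lie in the matroid polytope. Indeed, let $x$ be uniform in $E_1$
and let $e_1,\dots,e_d$ be the standard basis. Then $\{x,x+e_2,\dots,x+e_d\}$ is
a basis, and each of its $d$ members is uniform in $E_1$. So it has the same
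marginals as $A$.

If an $\alpha$-balanced CRS selects $I$, then $I$ is a linearly independent
subset of $\ker H$. Therefore
\[
\alpha d\le\Ex[|I|]\le\Ex[\dim\ker H]<c+1 .
\]
The two special cases follow by taking $c=2$ and $c=1+\lceil\log_2d\rceil$.
\end{proof}

For completeness, we recall from \cite{DKP} why the order $1/d$ is attained on
every matroid of rank $d$, even online against the almighty adversary. Mark each
active element independently with probability $\frac1{2d}$, and select the first
marked element. The marginals sum to at most $d$. By pairwise independence and a
union bound, a given marked element is thus the only marked one with probability
at least $\frac12$. The scheme is therefore $\frac1{4d}$-balanced.

\section{Pairwise-independent Prophet Inequalities on Matroids}\label{sec:prophet}

\subsection{Construction of Weight Distribution and Arrival Order}
\label{sec:construction}

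Our instance uses the first $\kappa$ levels of $\FF_2^d$, and its weights grow by
a factor of $b$ per level. The reader may take $b=2$ until
Section~\ref{sec:sharp}.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Procedure 1.} Weights and Arrival Order for $\FF_2^d$
\smallskip\hrule\medskip
\textbf{Input:} Positive integers $d,\kappa$ such that
$c:=\kappa+\lceil\log_2(4d)\rceil<d$, and a real number $b>1$.
\begin{enumerate}[label=(\arabic*)]
\item Independently draw a uniformly random function
$g:\FF_2^d\to\FF_2^{d-c}$, a uniformly random matrix
$H\in\FF_2^{(d-c)\times d}$, and a horizon $T\in\{0,\dots,\kappa\}$ with
$\Pr[T\ge\ell]=b^{-\ell}$ for $0\le\ell\le\kappa$.
\item For $\ell\in[\kappa]$ and $v\in E_\ell$, set
\[
h(v)=\begin{cases}g(v)&\text{if }\ell\le T,\\ Hv&\text{if }\ell>T,\end{cases}
\qquad\qquad w(v)=b^\ell\cdot\one[h(v)=0].
\]
All other vectors have weight zero.
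\item Present $E_1,\dots,E_\kappa$ in turn, and then the other vectors, using any
fixed order within each group.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:pairwise}
The weights produced by Procedure~1 are pairwise independent.
\end{lemma}
\begin{proof}
Take distinct $u,v\in E_1\cup\dots\cup E_\kappa$, and condition on $T$. Up to
swapping $u$ and $v$, the pair $(h(u),h(v))$ is one of $(g(u),g(v))$,
$(g(u),Hv)$, and $(Hu,Hv)$. By Lemma~\ref{lem:kernel}(1) and the independence of
$g$, $H$, and $T$, each of these is uniform on
$\FF_2^{d-c}\times\FF_2^{d-c}$. So the pair is also uniform without conditioning.
As $w(u)$ and $w(v)$ are fixed functions of $h(u)$ and $h(v)$ respectively, they
are independent. All remaining weights are constant.
\end{proof}

\subsection{Upper Bounding the Approximation Ratio}\label{sec:ratio}

\begin{theorem}\label{thm:prophet}
Let $\kappa\ge4$ be an integer and let $d=4^\kappa$. There are pairwise
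independent weights on $\FF_2^d$, and a fixed arrival order, for which no gambler
has competitive ratio greater than $\frac5\kappa=\frac{10}{\log_2d}$.
\end{theorem}

Padding with zero weights gives the bound $O(1/\log d)$ for the full binary
matroid of every large rank $d$. It also gives the bound $5/\kappa$ for the
matroid of \cite[Theorem~6.2]{DKP}, which consists of parallel copies of the
vectors of $\FF_2^{2\cdot4^\kappa}$; the bound obtained there is $10/\kappa$. We
derive the theorem from two lemmas about Procedure~1.

\begin{lemma}[Prophet's Reward]\label{lem:prophet}
The prophet's expected reward is at least $(1-1/b)\,\kappa\,(d-\kappa)$.
\end{lemma}

\begin{lemma}[Gambler's Reward]\label{lem:gambler}
Every gambler's expected reward is at most $d+b^\kappa(c+1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:prophet}]
Run Procedure~1 with $b=2$, noting that $c=3\kappa+2<d$. The weights are pairwise
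independent by Lemma~\ref{lem:pairwise}. Since $\kappa\ge4$, we have
$c+1\le2^\kappa$ and $\kappa\le d/5$. In expectation, the gambler thus earns at
most $d+4^\kappa=2d$, and the prophet earns at least $2\kappa d/5$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:prophet}: The Prophet's Reward}

Fix $\ell\in[\kappa]$ and let $Z_\ell=\{v\in E_\ell:g(v)=0\}$. This set contains
each vector of $E_\ell$ independently with probability $p=2^{c-d}$, and
$p|E_\ell|=2^{c-\ell}\ge4d$. A linear hyperplane of $\spn(E_\ell)$ cannot contain
the whole affine space $E_\ell$, so it contains at most half of it. It therefore
contains $Z_\ell$ with probability at most $(1-p)^{|E_\ell|/2}\le e^{-2d}$. There
are fewer than $2^d$ such hyperplanes, so $Z_\ell$ spans $E_\ell$ except with
probability at most $2^de^{-2d}\le1/d$. Hence
\[
\Ex[\rank(Z_\ell)]\ge(1-1/d)(d-\ell+1)\ge d-\kappa .
\]
When $T=\ell$, the prophet can take a basis of $Z_\ell$ and earn $b^\ell$ per
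element. This event is independent of $g$ and has probability at least
$(1-1/b)b^{-\ell}$. So the prophet's expected reward is at least
\[
\sum_{\ell=1}^\kappa\Pr[T=\ell]\cdot b^\ell\cdot\Ex[\rank(Z_\ell)]
\ \ge\ (1-1/b)\,\kappa\,(d-\kappa). \tag*{$\square$}
\]

\subsubsection{Proof of Lemma~\ref{lem:gambler}: The Gambler's Reward}

By fixing its coins, we may assume that the gambler is deterministic. Let $S$ be
the set it accepts. Let $S^*$ be the set it would accept with the same $g$ if the
horizon were $\kappa$. Then $S^*$ is a function of $g$ alone, and $|S^*|\le d$.

If $T\ge\ell$, the two runs see identical weights through the end of level
$\ell$, so $S\cap E_\ell=S^*\cap E_\ell$. The elements of $S$ that have positive
weight and lie in levels after $T$ form a linearly independent subset of
$\ker H$. Thus, for every outcome,
\[
w(S)\le\sum_{\ell=1}^\kappa b^\ell\,\one[T\ge\ell]\cdot|S^*\cap E_\ell|
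\ +\ b^\kappa\dim\ker H .
\]
Now $T$ is independent of $S^*$, and $b^\ell\Pr[T\ge\ell]=1$. Taking expectations
and applying Lemma~\ref{lem:kernel}(2),
\[
\Ex[w(S)]\le\Ex[|S^*|]+b^\kappa(c+1)\le d+b^\kappa(c+1). \tag*{$\square$}
\]

\subsection{The Optimal Competitive Ratio}\label{sec:sharp}

The proof of Theorem~\ref{thm:prophet} is complete. We now show that, with $b$
close to $1$, Procedure~1 is asymptotically a worst case among all matroids and
all pairwise independent priors.

\begin{theorem}\label{thm:sharp}
For matroids of rank $d$ and pairwise independent weights, the optimal
competitive ratio is $(1+o(1))/\ln d$. More precisely:
\begin{enumerate}[label=(\arabic*)]
\item On $\FF_2^d$, no ratio better than $1/(\ln d-3\ln\ln d-O(1))$ can be
guaranteed against the oblivious adversary, as $d\to\infty$.
\item On every matroid of rank $d\ge1$, the ratio $1/(\ln d+5)$ can be guaranteed
against the almighty adversary.
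\end{enumerate}
\end{theorem}

The algorithm for (2) is greedy selection above a single threshold, as used for
the matroid secretary problem by Babaioff, Immorlica, and Kleinberg \cite{BIK}.
Our analysis is a continuous version of the bucketing argument in \cite{DKP}. We
handle very large weights as they do, by the second-moment bound of \cite{CGLW},
which we rederive.

\begin{proof}
For (1), let $d$ be large and put $L=\ln d$. Run Procedure~1 with
$\kappa=\lceil L^2\rceil$ and $b=(d/L^3)^{1/\kappa}$. Then $c=O(L^2)$, so
Lemma~\ref{lem:gambler} bounds the gambler's expected reward by $(1+O(1/L))d$.
Since $0<\ln b\le1/L$, we have $1-1/b\ge(1-1/L)\ln b$. Also
$\kappa\ln b=L-3\ln L$. By Lemma~\ref{lem:prophet}, the prophet's expected reward
is at least $(1-O(1/L))(L-3\ln L)d$, and (1) follows.

For (2), delete all loops, and let $\mathrm{OPT}$ be the prophet's expected
reward. For $t\ge0$, let $A_t=\{e:w(e)>t\}$ and $f(t)=\Ex[\rank(A_t)]$. Every
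independent set $I$ has $w(I)=\int_0^\infty|I\cap A_t|\,dt$, so
$\mathrm{OPT}\le\int_0^\infty f(t)\,dt$.

Greedily accepting elements of $A_t$ produces a basis of $A_t$ in every arrival
order. Its expected reward is therefore at least $G(t)$, the expected weight of
the lightest basis of $A_t$. Let $G=\sup_tG(t)$, which is finite. Since
$G(t)\ge tf(t)$, we have $f(t)\le\min\{d,G/t\}$ for $t>0$. If $G=0$ then
$\mathrm{OPT}=0$, so assume $G>0$. Splitting the integral at $G/d$ gives
\[
\int_0^{3G}f(t)\,dt\le G+G\ln(3d).
\]

For the rest of the integral, let $X=|A_{3G}|$ and $m=\Ex[X]$. We have
$\Pr[X>0]\le f(3G)\le\frac13$, and pairwise independence gives
$\Ex[X^2]\le m+m^2$. By Cauchy--Schwarz, $m^2\le\frac13(m+m^2)$, so
$m\le\frac12$. Now condition on $w(e)$ for any one element $e$. By pairwise
independence and a union bound, $A_{3G}$ contains no element other than $e$ with
probability at least $\frac12$. Summing over $e$ the contributions of the events
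$A_{3G}=\{e\}$, we obtain $G(3G)\ge\frac12\Ex[w(A_{3G})]$. Therefore
\[
\int_{3G}^\infty f(t)\,dt\le\int_{3G}^\infty\Ex[|A_t|]\,dt
\le\Ex[w(A_{3G})]\le2G .
\]
Altogether, $\mathrm{OPT}\le(3+\ln(3d))G<(\ln d+5)G$. So some threshold $t$
satisfies $G(t)\ge\mathrm{OPT}/(\ln d+5)$.
\end{proof}

\section{Open Questions}\label{sec:open}

Our matroids, like those of \cite{DKP}, have size exponential in their rank. In
terms of the number $n$ of elements, Theorem~\ref{thm:prophet} therefore gives
only the bound $O(1/\log\log n)$. What is the optimal competitive ratio as a
function of $n$?

Theorem~\ref{thm:sharp} places the worst-case ratio of prophet to gambler between
$\ln d-O(\ln\ln d)$ and $\ln d+5$. Is it $\ln d+O(1)$, and do binary matroids
already attain this value?

\begin{thebibliography}{99}

\bibitem{AW}
S.~Abdallah and D.~Wajc.
Price of ignorance in pairwise-independent prophet inequalities.
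arXiv:2612.01408, 2026.

\bibitem{BIK}
M.~Babaioff, N.~Immorlica, and R.~Kleinberg.
Matroids, secretary problems, and online mechanisms.
In \emph{SODA}, 2007.

\bibitem{CGLW}
I.~Caragiannis, N.~Gravin, P.~Lu, and Z.~Wang.
Relaxing the independence assumption in sequential posted pricing, prophet
inequality, and random bipartite matching.
In \emph{WINE}, 2021.

\bibitem{CW}
J.~L. Carter and M.~N. Wegman.
Universal classes of hash functions.
\emph{Journal of Computer and System Sciences}, 18(2):143--154, 1979.

\bibitem{CVZ}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Submodular function maximization via the multilinear relaxation and contention
resolution schemes.
\emph{SIAM Journal on Computing}, 43(6):1831--1879, 2014.

\bibitem{DKP}
S.~Dughmi, Y.~H. Kalayci, and N.~Patel.
Limitations of stochastic selection with pairwise independent priors.
arXiv:2310.05240, 2023. Conference version in \emph{STOC}, 2024.
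Theorem numbers refer to the arXiv version.

\bibitem{GHKL}
A.~Gupta, J.~Hu, G.~Kehne, and R.~Levin.
Pairwise-independent contention resolution.
In \emph{IPCO}, 2024. arXiv:2406.15876.

\bibitem{HK}
T.~P. Hill and R.~P. Kertz.
Stop rule inequalities for uniformly bounded sequences of random variables.
\emph{Transactions of the American Mathematical Society}, 278:197--207, 1983.

\bibitem{KW}
R.~Kleinberg and S.~M. Weinberg.
Matroid prophet inequalities.
In \emph{STOC}, 2012. arXiv:1201.4764.

\bibitem{VV}
L.~G. Valiant and V.~V. Vazirani.
NP is as easy as detecting unique solutions.
\emph{Theoretical Computer Science}, 47:85--93, 1986.

\end{thebibliography}

\end{document}
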